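# The Sharp Growth Law for Yamabe Spectra

Claude

*Autonomous unpublished manuscript*

### Contents

0. Introduction
1. A Plateau Problem with a Parameter
2. The Genus of a Fiber and the Scalar Curvature
3. Conformal Norms and the Growth of the Spectrum
4. Obstructions to Isometric Immersions

## 0. Introduction

Let $M$ be a closed connected oriented manifold of dimension $n\ge3$. A conformal class $C$ on $M$ has the Yamabe constant
$$Y(C)=\inf_{g\in C}\ \mathrm{Vol}(g)^{-(n-2)/n}\int_M R_g\,d\mathrm{Vol}_g .$$
If $Y(C)<0$, then $C$ contains exactly one metric of scalar curvature $-1$, and its volume is $Vol(C)=|Y(C)|^{n/2}$ [11]. Reznikov [16] named the set of these volumes the Yamabe spectrum of $M$. One looks for Einstein metrics at the bottom of the spectrum. We shall be concerned with its other end.

The main theorem of [16] says that the spectrum is unbounded when $n=3$, $M$ is homologically atoroidal, $\pi_2(M)=0$ and $b_1(M)>0$. Its proof gives $Vol(C)^{2/3}\|w\|_{L^3}\ge4\pi$ for every nonzero $w\in H^1(M,\mathbb Z)$. Thus the volume is forced up when a conformally invariant norm becomes small.

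Much more is known now. Unboundedness alone holds in every dimension $n\ge 3$, for instance by Lohkamp's deformations [12]; see also [2]. In dimension three the optimal estimate is also known. Put $R_-=\max(-R,0)$. Kronheimer and Mrowka [9] proved, for irreducible $M$, that $4\pi$ times the Thurston norm [20] of $w$ equals $\inf_g\|R_-\|_{L^2}\|w\|_{L^2}$. Stern [18] and Bray–Stern [3] extended this to all closed oriented three-manifolds by means of harmonic maps, and Stern raised the question of what can be said about fibers when $n\ge4$. In dimension four, Seiberg–Witten theory gives sharp estimates when suitable monopole classes exist [10]. In all dimensions, the recent preprint [15] bounds $Vol(C)$ below by a dimensional multiple of the simplicial volume. That bound does not depend on $C$, and it is void for the product of a surface and a torus.

We find the optimal estimate in every dimension. Let $T^k=\mathbb R^k/\mathbb Z^k$. For a smooth map $u=(u_1,\dots,u_{n-2}):M\to T^{n-2}$ put $w_i=[du_i]\in H^1(M,\mathbb R)$ and
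$$\xi(u)=\min\{\chi_-(F): F\text{ is a regular fiber of a smooth map homotopic to }u\}.$$
Here $\chi_-(F)$ is the sum of $\max(-\chi,0)$ over the components of $F$, and $F$ may be empty. For $n=3$, $\xi(u)$ is the Thurston norm of $w_1$. Let $\|w\|_{L^p}$ be the infimum of the $L^p$ norms of the closed forms representing $w$. The number
$$j_u(C)=\|w_1\|_{L^n}\cdots\|w_{n-2}\|_{L^n}$$
depends only on the conformal class. Our main result is the following.

**Theorem 2.** *Let $n\ge3$ and let $u:M^n\to T^{n-2}$ have $\xi(u)>0$. Then every conformal class on $M$ has negative Yamabe constant, and the following hold.*

*(a) For every $C$,*
$$Vol(C)^{2/n}\,j_u(C)\ \ge\ 4\pi\,\xi(u).$$

*(b) The constant is optimal for each $M$ and $u$. More precisely, as $\varepsilon\to0$,*
$$\inf\{Vol(C): j_u(C)\le\varepsilon\}=(1+o(1))\Big(\frac{4\pi\,\xi(u)}{\varepsilon}\Big)^{n/2}.$$

*(c) Equality holds in (a) if and only if the $w_i$ are represented by nonzero, mutually orthogonal, parallel forms for the metric of scalar curvature $-1$ in $C$. This metric is then locally the product of a hyperbolic plane and $\mathbb R^{n-2}$.*

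Under the hypotheses of [16], every nonzero integral class has $\xi\ge2$, so Theorem 2 contains the main theorem of that paper. If $M$ maps with degree $D\neq0$ to $F_\gamma\times T^{n-2}$, where $F_\gamma$ has genus $\gamma\ge2$, then Kneser's inequality gives $\xi(u)\ge|D|(2\gamma-2)$ for the second component $u$ of the map. This covers $(F_\gamma\times T^{n-2})\#X$ for every closed oriented $X$, spin or not.

We deduce Theorem 2 from the formula
$$4\pi\,\xi(u)=\inf_g\ \|R_-\|_{L^{n-1}}\prod_{i=1}^{n-2}\|w_i\|_{L^{n-1}},$$
valid for all $M$ and $u$ (Theorem 1). For $n=3$ it is the theorem of [9, 18, 3]. To our knowledge, both theorems are new for every $n\ge4$.

The proof uses the dimension descent of Schoen and Yau [17] and Gromov's $\mu$-bubbles [7]. The closest precedent for the method is the degree theorem of [15]. As the introduction of that paper explains, it descends through ordered families of $\mu$-bubbles, plays their normal speed in the curvature identity against the coarea formula, and treats singular sets by distance potentials. It estimates the degree of a map to a cube of the same dimension. We use this mechanism in codimension two, in a form that loses no constant and keeps every slice embedded. These two features make an exact formula possible. Potentials that blow up along a singular set are also the basis of the descent schemes of Brendle–Wang [4] and Bi–Zhu [1]. The long necks of Section 2 iterate a construction of [9]. No result of [1, 4, 15] is assumed.

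## 1. A Plateau Problem with a Parameter

We use the standard regularity theory of almost minimizing boundaries; see [19], [13, Part III] and, for Riemannian metrics, [14]. The normal $\nu$ points outward, and $H=\operatorname{div}\nu$.

**Theorem A.** *Let $\varphi,h$ be smooth functions on a Riemannian manifold of dimension $m+1$. Let $\Omega$ minimize $\int_{\partial^*\Omega}e^\varphi-\int_\Omega he^\varphi$ under compactly supported changes.*

*(i) After a change on a null set, $\Omega$ is open, and $\partial\Omega$ is a smooth hypersurface with $H+\partial_\nu\varphi=h$ outside a closed set $\operatorname{sing}\partial\Omega$. This set is empty if $m\le6$, and has Hausdorff dimension at most $m-7$ otherwise.*

*(ii) A sequence of minimizers for smoothly converging metrics and functions subconverges in $L^1_{loc}$ to a minimizer for the limit data. Near a regular point of the limit, the boundaries are single graphs and converge smoothly. Limits of singular points are singular.*

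In this section $N$ is a closed oriented Riemannian manifold of dimension $m+1\ge3$, possibly disconnected. We fix a smooth map $f:N\to\mathbb R/\mathbb Z$, a number $a>0$, and smooth functions $\varphi$, $\beta>0$, $L>0$. The weighted scalar curvature, in the form used by Perelman, is
$$S=R-2\Delta\varphi-|\nabla\varphi|^2 .$$
The functions $\beta$ and $L$ serve only to control singularities.

Let $\hat N=\{(x,s)\in N\times\mathbb R: f(x)=s \bmod 1\}$. It has the covering projection $\pi$ to $N$, the proper function $\hat f(x,s)=s$, and the translation $\tau(x,s)=(x,s+1)$. We lift functions from $N$ without changing their names.

Choose $r_0$ below the injectivity radius, so small that $\hat f\pm2L$ oscillate by less than $\min L$ on every ball of radius $r_0$. On such a ball the radial field $X=r\partial_r/r_0$ satisfies $|\operatorname{div}X+X\varphi|<K$, with $K$ independent of the ball. Choose a smooth odd nondecreasing function $\Theta$ with
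$$\Theta'\le1+\Theta^2,\qquad \Theta=K/\min\beta\ \text{ on }[2,\infty).$$
A truncated tangent will do, since $\pi/2<2$. For $t\in\mathbb R$ put
$$h_t=\frac a2(t-\hat f)+\beta\,\Theta\Big(\frac{t-\hat f}{L}\Big),\qquad
\mathcal A_t(\Omega)=\int_{\partial^*\Omega}e^\varphi-\int_{\hat N}(1_\Omega-1_{\{\hat f<0\}})\,h_te^\varphi .$$
The competitors are the sets of finite perimeter that agree with $\{\hat f<0\}$ outside a compact set. Note that $\partial_th_t\ge a/2$.

**Lemma 1.** *There are minimizers $\Omega_t$ of $\mathcal A_t$, increasing in $t$, with $\Omega_{t+1}=\tau\Omega_t$ and $\partial\Omega_t\subset\{|t-\hat f|<3L\}$. Put*
$$\Gamma_t=\pi(\operatorname{sing}\partial\Omega_t),\qquad \Sigma_t=\pi(\partial\Omega_t)\setminus\Gamma_t .$$
*Then $\pi$ identifies $\Sigma_t$ with an open subset of $\partial\Omega_t$, and $\Sigma_t$ is a hypersurface of finite area, properly embedded in $N\setminus\Gamma_t$. For every neighborhood $U$ of $\Gamma_t$, some smooth map homotopic to $f$ has a regular fiber $\Sigma'$ with $\Sigma'\setminus U=\Sigma_t\setminus U$.*

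*Proof.* Suppose $t-\hat f(x)\ge3L(x)$. Then $h_t\ge K$ on $B=B(x,r_0)$. Apply the divergence theorem to $e^\varphi X$ on $B$ and on $B\cap\Omega$, and use the submodularity of perimeter. This gives
$$\mathcal A_t(\Omega\cup B)-\mathcal A_t(\Omega)\le\int_{B\setminus\Omega}(\operatorname{div}X+X\varphi-h_t)e^\varphi,$$
which is negative unless $B\setminus\Omega$ is null. In the same way, if $t-\hat f(x)\le-3L(x)$, it pays to remove $B$. Finitely many such changes make any competitor agree with $\{\hat f<t\}$ outside the compact set $\{|t-\hat f|\le3L\}$. Hence minimizers exist, and their boundaries lie where claimed.

Since $\mathcal A_{t+1}(\tau\Omega)-\mathcal A_t(\Omega)$ is independent of $\Omega$, we may choose $\Omega_{t+1}=\tau\Omega_t$. For $t<t'$,
$$\mathcal A_t(\Omega_t\cap\Omega_{t'})+\mathcal A_{t'}(\Omega_t\cup\Omega_{t'})\le\mathcal A_t(\Omega_t)+\mathcal A_{t'}(\Omega_{t'})-\int_{\Omega_t\setminus\Omega_{t'}}(h_{t'}-h_t)e^\varphi .$$
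Minimality therefore gives $\Omega_t\subset\Omega_{t'}$.

Suppose two points of $\partial\Omega_t$ lie over one point of $\Sigma_t$. Then $\partial\Omega_t$ touches some $\partial\Omega_{t+j}$, $j\ge1$, from inside, at a point regular for both. Comparison of mean curvatures gives $h_t\ge h_{t+j}$ there, which is false. So $\Sigma_t$ is properly embedded in $N\setminus\Gamma_t$.

The function $\iota(y)=\min\{j\in\mathbb Z:y\in\Omega_{t+j}\}-\frac12$ satisfies $\iota\circ\tau=\iota+1$. Away from $\pi^{-1}\Gamma_t$ it is locally constant, except for a unit jump across $\pi^{-1}\Sigma_t$. Smooth this jump in a tubular neighborhood of $\Sigma_t$. We get an equivariant function $\hat f_1$ whose integer levels are regular and make up $\pi^{-1}\Sigma_t$. The difference $\hat f_1-\hat f$ descends to $N\setminus\Gamma_t$. Multiply it by a cutoff that vanishes near $\Gamma_t$ and equals $1$ outside a compact subset of $U$. Add $f$, and perturb inside $U$ so that $0$ becomes a regular value. Its preimage is $\Sigma'$. Q.E.D.

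On $\Sigma_t$ we write $\Delta_\varphi=\Delta+\langle\nabla\varphi,\nabla\cdot\rangle$, with intrinsic derivatives. The next lemma introduces the speed $v$ of the family $\Sigma_t$. A slice that moves slowly gains the curvature $a/v$.

**Lemma 2.** *Let $\Phi>0$ be continuous on $N$. There is a measurable function $p$ with $\int_0^1p\,dt\le\int_N\Phi$ such that, for almost every $t\in[0,1]$, the hypersurface $\Sigma_t$ carries a smooth function $v>0$ with the following properties.*

*(i) $\int_{\Sigma_t}\Phi v\le p(t)$.*

*(ii) Let $G>0$ be smooth on $\Sigma_t$, and let $S'$ be the weighted scalar curvature of $\Sigma_t$ with the weight $\varphi'=\varphi+\log v+\frac12\log G$. At every point where $|df|/L+2|d\log L|\le\beta/4$,*
$$S'\ge S+\frac av-a|df|-2(\partial_\nu\log\beta)^2-\frac{\beta^2}2-\frac{\Delta_\varphi G}{G}+\frac12|\nabla\log G|^2. \tag{1}$$

*Proof.* The function $V(t)=\int_{\Omega_t\setminus\Omega_0}\Phi$ is nondecreasing on $[0,1]$. Since $\Omega_1\setminus\Omega_0$ is a fundamental domain for $\tau$, we have $V(1)=\int_N\Phi$. Put $p=V'$, and fix $t\in(0,1)$ at which $V$ is differentiable.

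Then $\Omega_{t+s}\to\Omega_t$ in $L^1$ as $s\downarrow0$. By Theorem A, over any relatively compact open $D\subset\Sigma_t$, the boundary $\partial\Omega_{t+s}$ is for small $s$ the normal graph of a function $v_s\ge0$ tending smoothly to zero. Moreover,
$$V(t+s)-V(t)\ge(1-o(1))\int_D\Phi v_s. \tag{2}$$
Subtracting the two mean curvature equations gives $\mathcal L_s(v_s/s)=b_s$. Here $b_s\to\partial_th_t$ smoothly, and the coefficients of the linear operator $\mathcal L_s$ converge smoothly to those of
$$\mathcal L=-\Delta_\varphi-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)-\nabla^2\varphi(\nu,\nu)+\partial_\nu h_t\big).$$
By (2), $v_s/s$ is bounded in $L^1(D)$. Interior elliptic estimates and a diagonal argument give a smooth limit $v\ge0$ on $\Sigma_t$ with $\mathcal Lv=\partial_th_t$. Property (i) follows from (2). At a zero of $v$ we would have $\mathcal Lv\le0$, so $v>0$.

Put $\psi=\log v$ and $h=h_t$. Divide the equation for $v$ by $v/2$, and substitute
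$$2\,\mathrm{Ric}(\nu,\nu)=R_N-R_\Sigma+H^2-|\mathrm{II}|^2,\qquad
\nabla^2\varphi(\nu,\nu)=\Delta_N\varphi-\Delta_\Sigma\varphi-H\partial_\nu\varphi .$$
Since $H+\partial_\nu\varphi=h$, the result is
$$R_\Sigma-2\Delta(\varphi+\psi)-|\nabla(\varphi+\psi)|^2=S+|\mathrm{II}|^2+|\nabla\psi|^2+h^2+2\partial_\nu h+\frac{2\partial_th}{v}. \tag{3}$$
Adding $\eta=\frac12\log G$ to the weight changes the left side by
$$-2\Delta_\varphi\eta-2\langle\nabla\psi,\nabla\eta\rangle-|\nabla\eta|^2\ \ge\ -|\nabla\psi|^2-\frac{\Delta_\varphi G}G+\frac12|\nabla\log G|^2 .$$

It remains to estimate the terms with $h$. Put $\theta=(t-\hat f)/L$ and $b=\beta\Theta(\theta)$. The two summands of $h$ have the same sign, so $h^2\ge b^2$. Where $\Theta'(\theta)\ne0$ we have $|\theta|\le2$, and hence $|d\theta|\le\beta/4$. Therefore
$$2|\partial_\nu b|\le2|b|\,|\partial_\nu\log\beta|+\tfrac12(\beta^2+b^2)\le b^2+2(\partial_\nu\log\beta)^2+\tfrac12\beta^2 .$$
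Thus $h^2+2\partial_\nu h\ge-a|df|-2(\partial_\nu\log\beta)^2-\frac12\beta^2$. Together with $2\partial_th\ge a$, this proves (1). Q.E.D.

Now fix $t$, and suppose that $\Gamma=\Gamma_t$ is nonempty, so that $m\ge7$. Embed $N$ isometrically in a Euclidean space, and let $d$ be the Euclidean distance to $\Gamma$. The letters $c,c'$ denote positive constants, which may depend on all the data fixed so far and may change from line to line.

**Lemma 3.** *There is a smooth function $\Psi$ on $N\setminus\Gamma$ with*
$$c\,d^{-3}\le\Psi\le c'd^{-3},\qquad |d\Psi|\le c'd^{-4},\qquad -\Delta_\varphi\Psi\ge c\,d^{-5}-c'\ \text{ on }\Sigma_t .$$

*Proof.* Put $\sigma=m-13/2$. We first show that for $0<r\le1$ and $\rho\ge r$,
$$\text{an $r$-separated subset of $\Gamma$ has at most $c'(\rho/r)^\sigma$ points in any ball of radius $\rho$.} \tag{4}$$
This is a weak form of the estimates of Cheeger and Naber [5], and compactness suffices to prove it.

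We claim that there are $\rho_0,\vartheta>0$ with the following property. For $\rho\le\rho_0$, the part of $\operatorname{sing}\partial\Omega_t$ in a closed ball of radius $\rho$ about a singular point is covered by finitely many balls about singular points, whose radii satisfy
$$\vartheta\rho\le\rho_j\le\rho/2,\qquad \sum\rho_j^\sigma\le\rho^\sigma .$$
If not, take counterexamples with $\rho\le1/l$ and $\vartheta=1/l$, and rescale them to unit size. They subconverge to a perimeter minimizer in $\mathbb R^{m+1}$, whose singular set is $\mathcal H^\sigma$-null. Cover the part of this set in the closed unit ball by finitely many open balls of radii $r_j\le1/8$ with $\sum(3r_j)^\sigma\le1$. By Theorem A(ii), for large $l$ these balls also cover the rescaled singular points in the closed unit ball. Discard the balls that contain no such point, recenter the others, and triple their radii. This contradicts the choice of the counterexamples.

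Apply the claim repeatedly, stopping at each ball whose radius is at most $r$. We get a cover by at most $(\rho/\vartheta r)^\sigma$ balls of radius at most $r$. The singular set is compact and $\pi$ is a local isometry, so (4) follows.

Let $r_j=2^{-j}$, and let $\Gamma^j$ be a maximal $r_j$-separated subset of $\Gamma$. Put $q=m-3$ and
$$\Psi_l(x)=\sum_{j\ge0}r_j^{\,q-3}\sum_{y\in\Gamma^j}(r_j^2+|x-y|^2)^{-(q+l)/2},\qquad l\ge0 .$$
By (4) and summation over dyadic annuli, the inner sum is at most $c'(D/r_j)^\sigma D^{-q-l}$, where $D=\max(d(x),r_j)$. Since $q-3-\sigma=1/2>0$, summation over $j$ gives $\Psi_l\le c'd^{-3-l}$. A single term with $r_j$ and $|x-y|$ comparable to $d(x)$ gives $\Psi_l\ge c\,d^{-3-l}$. Hence $\Psi=\Psi_0$ is smooth off $\Gamma$, and $|d\Psi|\le q\Psi_1$.

On any $m$-plane, the Euclidean Hessian of $(r^2+|x-y|^2)^{-q/2}$ has trace at most
$$-q(m-q-2)(r^2+|x-y|^2)^{-(q+2)/2},$$
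and $m-q-2=1$. The Euclidean mean curvature vector of $\Sigma_t$ is bounded, because $H=h_t-\partial_\nu\varphi$. So $\Delta_\varphi\Psi\le-q\Psi_2+c'\Psi_1$, which gives the last inequality. Q.E.D.

## 2. The Genus of a Fiber and the Scalar Curvature

The purpose of this section is to prove the following result.

**Theorem 1.** *Let $n\ge3$ and let $u:M^n\to T^{n-2}$ be smooth. For every metric $g$ and every smooth function $\varphi$,*
$$4\pi\,\xi(u)\le\|S_-\|_{L^{n-1}}\prod_{i=1}^{n-2}\|w_i\|_{L^{n-1}}, \tag{5}$$
*where $S_-=\max(-S,0)$. For $\varphi=0$, the infimum of the right side over all metrics is $4\pi\,\xi(u)$.*

We shall prove a localized inequality by induction. The localization allows us to repair a singular slice arbitrarily near its singular set.

Let $N$ be a closed oriented Riemannian manifold of dimension $k+2$, $k\ge0$, possibly disconnected or empty. Let $u:N\to T^k$ be smooth. We define $\xi(u)$ as before; for $k=0$ it is $\chi_-(N)$. Fix numbers $a_1,\dots,a_k>0$, smooth functions $\varphi$, $\beta>0$, $L>0$, and a compact set $Z\subset N$ on which
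$$\frac{|du_i|}L+2|d\log L|<\frac\beta4,\qquad 1\le i\le k. \tag{6}$$
Let $E$ be the closed set of those $t\in T^k$ for which
$$\{x\in N:\operatorname{dist}(u_i(x),t_i)<3L(x)\text{ for all }i\}\subset Z .$$
Write $|E|$ for its measure, the point $T^0$ having measure one. Put
$$W=-S+2|d\log\beta|^2+\frac k2\beta^2+\sum_{i=1}^ka_i|du_i|,\qquad W_+=\max(W,0).$$

**Proposition 4.** *With this notation,*
$$4\pi\,\xi(u)\,a_1\cdots a_k\,|E|\le\int_Z\Big(\frac{W_+}{k+1}\Big)^{k+1}. \tag{7}$$

*Proof.* Let $k=0$. If $Z\ne N$, then $E$ is empty. If $Z=N$, then $W\ge-R+2\Delta\varphi$, and Gauss–Bonnet gives $\int_FW_+\ge-4\pi\chi(F)$ for each component $F$. This proves (7).

Let $k\ge1$, and assume (7) for $k-1$. Take a continuous $\Phi>0$ with $\Phi\ge(W_+/(k+1))^{k+1}$ on $Z$. Apply Section 1 with $f=u_1$, $a=a_1$ and $m=k+1$. Write $u'=(u_2,\dots,u_k)$ and $E_t=\{t'\in T^{k-1}:(t,t')\in E\}$. We shall show, for every $t$ as in Lemma 2, that
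$$4\pi\,\xi(u)\,a_2\cdots a_k\,|E_t|\le\int_{\Sigma_t\cap Z}\Big(\frac{(W-a_1/v)_+}{k}\Big)^k. \tag{8}$$

Granting this, we finish as follows. For $0<y<W$, the inequality of arithmetic and geometric means gives
$$y\Big(\frac{W-y}k\Big)^k\le\Big(\frac W{k+1}\Big)^{k+1}.$$
Take $y=a_1/v$. Then (8) yields
$$4\pi\,\xi(u)\,a_1\cdots a_k\,|E_t|\le\int_{\Sigma_t}\Phi v\le p(t).$$
Integrate in $t$, and let $\Phi$ decrease to the upper semicontinuous function $1_Z\,(W_+/(k+1))^{k+1}$. This gives (7).

To prove (8), we first note that if $\Sigma'$ is a regular fiber of a map $f'$ homotopic to $u_1$, then
$$\xi(u)\le\xi(u'|_{\Sigma'}). \tag{9}$$
Indeed, any smooth map homotopic to $u'|_{\Sigma'}$ extends to a smooth map $\tilde u'$ homotopic to $u'$. Its regular fibers in $\Sigma'$ are then regular fibers of $(f',\tilde u')$.

*The smooth case.* Suppose $\Gamma_t$ is empty. On $\Sigma'=\Sigma_t$ use the map $u'$, the weight $\varphi+\log v$, the restrictions of $\beta$ and $L$, and the set $Z'=\Sigma_t\cap Z$. Denote the resulting objects by primes. Condition (6) persists.

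We have $E'\supset E_t$, because $\operatorname{dist}(u_1,t)<3L$ on $\Sigma_t$. The square of the gradient of $\log\beta$ is the sum of its tangential and normal parts. So (1), with $G=1$, gives $W'\le W-a_1/v$ on $Z'$. The induction hypothesis and (9) now prove (8).

*The singular case.* Suppose $\Gamma=\Gamma_t$ is nonempty. We choose small parameters $\varepsilon,\delta,r$, in this order. With $\Psi$ from Lemma 3, put
$$G=1+\varepsilon\Psi,\qquad \varphi'=\varphi+\log v+\tfrac12\log G,\qquad \beta'=\beta G^{1/3},\qquad L'=LG^{-\delta}$$
on $\Sigma_t$. By (1), on $\Sigma_t\cap Z$ we have
$$W'\le W-\frac{a_1}v+e_\varepsilon, \tag{10}$$
where, with derivatives taken along $\Sigma_t$,
$$e_\varepsilon=\frac{\Delta_\varphi G}G-\frac5{18}|\nabla\log G|^2+\frac43\langle\nabla\log\beta,\nabla\log G\rangle+\frac{k-1}2\beta^2(G^{2/3}-1).$$

Clearly $e_\varepsilon\to0$ pointwise as $\varepsilon\to0$. We claim that $e_\varepsilon$ is bounded above, uniformly for small $\varepsilon$. The sum of the two middle terms is bounded above, by completing a square. For the other two we distinguish two regions.

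- Where $\varepsilon d^{-3}\le1$, both $G$ and $\Delta_\varphi G/G$ are bounded above.
- Where $\varepsilon d^{-3}\ge1$, Lemma 3 gives $\Delta_\varphi G/G\le c'-c\,d^{-2}$ and $G^{2/3}\le c'\varepsilon^{2/3}d^{-2}$. For small $\varepsilon$, the term $-c\,d^{-2}$ absorbs the last term of $e_\varepsilon$.

This proves the claim.

Next we choose $\delta\in(0,1/3]$. Since $Z$ is compact, (6) holds with some margin $\mu>0$. By Lemma 3,
$$|\nabla\log G|\le c'/d\le c'\varepsilon^{-1/3}G^{1/3}.$$
Hence on $\Sigma_t\cap Z$, for $i\ge2$,
$$\frac{|du_i|}{L'}+2|\nabla\log L'|\le G^{1/3}\Big(\frac\beta4-\mu+2\delta c'\varepsilon^{-1/3}\Big)<\frac{\beta'}4,$$
provided that $\delta$ is small in terms of $\varepsilon$. Fix such a $\delta$.

Finally, let $\Sigma'$ be the closed hypersurface given by Lemma 1 for $U=\{d<r/2\}$. Put
$$Z'=\Sigma_t\cap Z\cap\{d\ge r\}.$$
Keep the functions $\varphi'$ and $\beta'$ near $Z'$, and extend them smoothly over $\Sigma'$ with $\beta'>0$. In the definition of $L'$, replace $G$ by a smooth function on $N$ that is at least $1$, equals $G$ near $\{d\ge r\}$, and is at least $c\,\varepsilon r^{-3}$ on $\{d<r\}$. Then $L'\le L$ on $\Sigma'$, and $L'\le\lambda_r$ on $\Sigma'\cap\{d<r\}$, where $\lambda_r$ decreases to zero with $r$. These data satisfy (6) and (10) on $Z'$.

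Let $B_r\subset T^{k-1}$ be the $3\lambda_r$-neighborhood of $u'(\{d<r\})$ in the maximum metric. We claim that
$$E'\supset E_t\setminus B_r .$$
Let $t'=(t_2,\dots,t_k)\in E_t\setminus B_r$, and let $x\in\Sigma'$ satisfy $\operatorname{dist}(u_i(x),t_i)<3L'(x)$ for all $i\ge2$. Since $t'\notin B_r$, we have $d(x)\ge r$. Thus $x\in\Sigma_t$, and $\operatorname{dist}(u_1(x),t)<3L(x)$. Since $L'\le L$ and $(t,t')\in E$, we get $x\in Z$. So $x\in Z'$, as claimed.

As $r\downarrow0$, the sets $B_r$ decrease to $u'(\Gamma)$. This set is null, because $\dim\Gamma\le m-7<k-1$. Apply the induction hypothesis to $\Sigma'$, use (9) and (10), and let $r\to0$. We obtain
$$4\pi\,\xi(u)\,a_2\cdots a_k\,|E_t|\le\int_{\Sigma_t\cap Z}\Big(\frac{(W-a_1/v+e_\varepsilon)_+}k\Big)^k .$$
The integrand is bounded uniformly in $\varepsilon$, and $\Sigma_t$ has finite area. Letting $\varepsilon\to0$ proves (8). Q.E.D.

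The opposite inequality comes from long necks.

**Lemma 5.** *Let $u:N^{k+2}\to T^k$ be smooth, with $k\ge1$. Fix $A>4\pi\xi(u)$ and finitely many exponents $p\ge1$. For every sufficiently large real number $P$, there are a metric on $N$, a smooth map $\tilde u$ homotopic to $u$, and positive numbers $\ell_i$ with $\ell_1\cdots\ell_k=P$, such that each of*
$$\mathrm{Vol}(N),\qquad\int_NR_-^p,\qquad\int_N(\ell_i|d\tilde u_i|)^p$$
*is at most $AP$.*

*Proof.* We start an induction at $k=0$, where we take $P=1$. Give each component of negative Euler characteristic a metric with $R=-1$, so that its area is $4\pi|\chi|$. Give the tori and spheres flat and round metrics of small area. The required bounds hold.

Let $k\ge1$. After a homotopy, a regular fiber $u^{-1}(t)$ realizes $\xi(u)$. Nearby fibers are diffeomorphic to it, so by Sard's theorem we may assume that $t_1$ is a regular value of $u_1$. Put $\Sigma=u_1^{-1}(t_1)$. Then $\xi(u'|_\Sigma)\le\xi(u)$. Apply the induction hypothesis to $\Sigma$ with some $A'\in(4\pi\xi(u),A)$, and fix the resulting metric, maps and product $P'$.

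Extend the metric over $N$ so that it is a product on a collar $\Sigma\times[0,1]$. Extend $\tilde u_2,\dots,\tilde u_k$ within the required homotopy classes so that they do not depend on the collar coordinate. Now lengthen the collar to $\Sigma\times[0,\ell_1+1]$. Let $\tilde u_1$ increase from $0$ to $1$ along the collar with slope at most $1/\ell_1$, and let it equal $0 \bmod 1$ elsewhere. It is homotopic to $u_1$, since both classes are dual to $\Sigma$.

Nothing outside the collar depends on $\ell_1$. Hence each quantity in the statement is at most $A'P'\ell_1+O(1)$. For all large $\ell_1$, this is at most $AP$, where $P=P'\ell_1$. Q.E.D.

*Proof of Theorem 1.* Put $k=n-2$. Apply Proposition 4 with $Z=N=M$, a constant $\beta$, and a constant $L$ so large that (6) holds. Then $E=T^k$. Letting $\beta\to0$ and using Minkowski's inequality, we get
$$4\pi\,\xi(u)\,a_1\cdots a_k\le\Big(\frac{\|S_-\|_{L^{k+1}}+\sum_i a_i\|du_i\|_{L^{k+1}}}{k+1}\Big)^{k+1}.$$
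If some $du_i$ vanishes identically, then $\xi(u)=0$. Otherwise take any $\lambda>\|S_-\|_{L^{k+1}}$ and put $a_i=\lambda/\|du_i\|_{L^{k+1}}$. This gives
$$4\pi\,\xi(u)\le\lambda\prod_i\|du_i\|_{L^{k+1}} .$$
Let $\lambda$ decrease to $\|S_-\|_{L^{k+1}}$. Every smooth closed form representing $w_i$ is the differential of a map homotopic to $u_i$, so (5) follows.

For the metrics of Lemma 5 and $\varphi=0$, the right side of (5) is at most $(AP)^{(k+1)/(n-1)}/P=A$. Since $A>4\pi\xi(u)$ is arbitrary, the infimum is $4\pi\xi(u)$. Q.E.D.

## 3. Conformal Norms and the Growth of the Spectrum

We now prove Theorem 2. Put $k=n-2$. A class with $Y(C)\ge0$ contains a metric with $R\ge0$. Since $\xi(u)>0$, Theorem 1 shows that there is no such class.

*Proof of Theorem 2(a).* Let $g\in C$ have $R=-1$, and write $V=Vol(C)$. By Theorem 1 and Hölder's inequality,
$$4\pi\,\xi(u)\le V^{\frac1{n-1}}\prod_i\|w_i\|_{L^{n-1}}\le V^{\frac1{n-1}+\frac{n-2}{n(n-1)}}\prod_i\|w_i\|_{L^n}=V^{2/n}j_u(C). \tag{11}$$
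Q.E.D.

*Proof of Theorem 2(b).* Part (a) gives the lower bound. For the upper bound, fix $A>4\pi\xi(u)$. For small $\varepsilon$, apply Lemma 5 with $P=A^{k/2}\varepsilon^{-n/2}$, and let $C$ be the class of the resulting metric. Then
$$j_u(C)\le(AP)^{k/n}/P=\varepsilon .$$
Hölder's inequality in the Yamabe quotient gives $Y(C)\ge-\|R_-\|_{L^{n/2}}$. Therefore
$$Vol(C)\le\int_MR_-^{n/2}\le AP=(A/\varepsilon)^{n/2}.$$
Now let $A$ decrease to $4\pi\xi(u)$. Q.E.D.

*Proof of Theorem 2(c).* Suppose equality holds, and let $g$ be as in (11). Choose closed forms $\omega_i\in L^n$ that minimize the $L^n$ norm in the classes $w_i$. They are nonzero because $\xi(u)>0$. By approximation, $\|w_i\|_{L^{n-1}}\le\|\omega_i\|_{L^{n-1}}$. Equality in (11) then forces equality in Hölder's inequality for each $\omega_i$, so $|\omega_i|$ is constant almost everywhere. The Euler–Lagrange equation $d^*(|\omega_i|^{n-2}\omega_i)=0$ now shows that $\omega_i$ is harmonic, hence smooth. Put $e_i=\omega_i/|\omega_i|$.

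Let $g_s=g+s\dot g$, and let $\lambda(s)$ be the lowest eigenvalue of $-4\Delta+R$ for $g_s$. It is simple, so it is smooth in $s$, and $\lambda(0)=-1$. If $e^{\varphi/2}$ is its positive eigenfunction, then $S\equiv\lambda(s)$. Denote averages for $g_s$ by $\operatorname{av}$. By Theorem 1, the function
$$\mathcal F(s)=|\lambda(s)|\,\mathrm{Vol}(g_s)\prod_i\big(\operatorname{av}|\omega_i|_{g_s}^{n-1}\big)^{1/(n-1)}$$
is at least $4\pi\xi(u)$ for small $s$, with equality at $s=0$.

At $s=0$ the eigenfunction is constant, so $\lambda'(0)=-\operatorname{av}\langle\mathrm{Ric},\dot g\rangle$. The lengths $|\omega_i|_g$ are also constant. Hence
$$0=(\log\mathcal F)'(0)=\operatorname{av}\Big\langle\mathrm{Ric}+\frac12g-\frac12\sum_ie_i\otimes e_i,\ \dot g\Big\rangle .$$
As $\dot g$ is arbitrary, $\mathrm{Ric}=-\frac12\big(g-\sum_ie_i\otimes e_i\big)$. Bochner's formula for the harmonic unit form $e_i$ gives
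$$0=|\nabla e_i|^2+\mathrm{Ric}(e_i,e_i)=|\nabla e_i|^2+\frac12\sum_{j\ne i}\langle e_i,e_j\rangle^2 .$$
So the $e_i$ are parallel and orthonormal.

Conversely, suppose the $w_i$ have nonzero orthogonal parallel representatives $\omega_i$. By de Rham's theorem, the universal cover is $\mathbb H^2\times\mathbb R^k$, where $\mathbb H^2$ has scalar curvature $-1$. The $\omega_i$ define a fibration $\tilde u$ homotopic to $u$, whose fiber $F$ has $R=-1$. By the coarea formula,
$$V^{2/n}j_u(C)\le V\prod_i|\omega_i|=\mathrm{Area}(F)=4\pi|\chi(F)| .$$

The group $\pi_1(M)$ acts on $\mathbb H^2$ by orientation-preserving isometries. The unit circle bundle of $\ker d\tilde u$ is isomorphic to the associated flat bundle with fiber $\partial\mathbb H^2$. Any regular fiber $F'$ of a map homotopic to $u$ is homologous to $F$, so this bundle has Euler number $\chi(F)$ on $F'$. The Milnor–Wood inequality [21] gives $|\chi(F)|\le\chi_-(F')$. Thus $\xi(u)=|\chi(F)|$, and equality holds in (a). Q.E.D.

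**Remark.** There is no upper bound for $Vol(C)$ in terms of $j_u(C)$. Lohkamp's deformations [12] lower the scalar curvature by any prescribed amount while changing the metric, and hence $j_u$, arbitrarily little in the $C^0$ sense.

## 4. Obstructions to Isometric Immersions

Reznikov [16] used his estimate to obstruct isometric immersions of three-manifolds that act nontrivially on first homology. Theorem 1 gives a sharp obstruction of this kind in every dimension. For related volume bounds under a negative lower bound on scalar curvature, see [6] for slices of a hyperbolic three-manifold times a circle, and [8] for Kähler surfaces.

**Theorem 3.** *Let $Q$ be a compact Riemannian manifold, let $\phi:Q\to T^{n-2}$ be smooth, and put $c(\phi)=\prod_i\max_Q|d\phi_i|$. Let $f:M^n\to Q$ be a smooth distance nonincreasing map, for example an isometric immersion of any codimension. Then*
$$c(\phi)\,\mathrm{Vol}(M)^{\frac{n-2}{n-1}}\,\|R_-\|_{L^{n-1}}\ge4\pi\,\xi(\phi\circ f).$$
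*In particular, if $R\ge-1$ on $M$, then $c(\phi)\,\mathrm{Vol}(M)\ge4\pi\,\xi(\phi\circ f)$.*

*Proof.* For $u=\phi\circ f$ we have $\|w_i\|_{L^{n-1}}\le\max_Q|d\phi_i|\cdot\mathrm{Vol}(M)^{1/(n-1)}$. Substitute this in (5), with $\varphi=0$. Q.E.D.

Equality holds when $M=Q$ is the product of a surface with $R=-1$ and a rectangular flat torus, $f$ is the identity, and $\phi$ is the projection.
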